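# The Szegő kernel in Gevrey and analytic regularity: a local parametrix with the optimal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleporte proved that the Szegő projector of a compact, real-analytic, strongly pseudoconvex boundary is an analytic Fourier integral operator. We extend this to every Gevrey class $G^s$, $s\ge1$, assuming regularity and strong pseudoconvexity only near the point considered. The amplitude has coefficients of size $j!^{2s-1}$. The remainder and the coefficients of the Fefferman expansion are of class $G^{2s-1}$, and the index $2s-1$ is optimal in every dimension. The same parametrix holds for the Bergman kernel.

## 1. Introduction

### Known results

**Smooth boundaries.** Fefferman [F] and Boutet de Monvel–Sjöstrand [BS] described the Bergman and Szegő kernels of a strongly pseudoconvex domain modulo $C^\infty$. Local versions, still modulo $C^\infty$, are in [HM] and [HHL].

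**Analytic boundaries.** Kashiwara [Kas] stated the analytic version for the Bergman kernel, and Kaneko [Kan] developed his approach. Deleporte [D, Theorem 5.3] treated the Szegő kernel of a compact boundary that is everywhere analytic and strongly pseudoconvex. He showed that it is analytic off the diagonal, and that modulo an analytic function it is a Boutet–Sjöstrand integral with an analytic amplitude.

**Gevrey data.** The parametrices I know of are semiclassical. They concern weighted Bergman kernels and powers of a line bundle, which correspond to CR manifolds with a transversal symmetry. There Xiong and Xu [XX], following [Xu], obtained the optimal index $2s-1$. I know of no Gevrey parametrix for a general hypersurface.

### Setting

Let $n\ge2$, $s\ge1$ and
$$\sigma=2s-1.$$
A function $u$ is of class $G^s$ if locally $|\partial^\alpha u|\le C^{|\alpha|+1}\alpha!^s$. Thus $G^1$ means real-analytic.

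Let $X$ be a smooth CR manifold of hypersurface type and dimension $2n-1$, with a smooth positive density $dv$. Let $\Pi$ be the orthogonal projection of $L^2(X)$ onto $\mathcal H=\ker\bar\partial_b$.

Call $p\in X$ a **$G^s$ point** if it has a neighbourhood $U$ with two properties. First, $U$ is identified with a strongly pseudoconvex $G^s$ hypersurface of $\mathbb C^n$ on which $dv$ is $G^s$. Second,
$$\|u-\Pi u\|\le C\|\bar\partial_bu\|\qquad (u\in C_c^\infty(U)).\tag{1}$$
Estimate (1) holds whenever $\bar\partial_b$ has closed range. This covers the boundary of any smoothly bounded pseudoconvex domain in $\mathbb C^n$, and of any relatively compact strongly pseudoconvex domain in a complex manifold [Ko].

Near $p$ write $X=\{\rho=0\}$, with $\rho\in G^s$, $d\rho\ne0$ and $-\rho$ strictly plurisubharmonic. Let $\Omega$ be the part of a small ball about $p$ where $\rho>0$. Let $\psi\in G^s$ be any polarisation of $\rho$. This means that $\psi(z,z)=\rho(z)$, and that $\partial_{\bar z}\psi$ and $\partial_w\psi$ vanish to infinite order on $z=w$.

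Elements of $\mathcal H$ extend holomorphically to $\Omega$ (see §2). Let $S(z,w)$ be their reproducing kernel on $\Omega\times\Omega$. Its boundary value is the Schwartz kernel of $\Pi$. By "$G^\sigma$ near $(p,p)$" we mean that the estimates hold uniformly up to the boundary of $\Omega\times\Omega$, so the statements below restrict to $X\times X$.

Write $x=(z,w)\in\mathbb R^{4n}$. A **symbol** is a sequence of functions on a fixed neighbourhood of $(p,p)$ with
$$|\partial^\alpha a_j|\le C^{j+|\alpha|+1}\,j!^{\sigma}\alpha!^s.\tag{2}$$
A **realisation** of it is a function $a(x,t)$, measurable in $t\ge1$, such that for all $J\ge0$ and all $\alpha$,
$$\Big|\partial_x^\alpha\Big(a-\sum_{j<J}a_jt^{n-1-j}\Big)\Big|\le C^{J+|\alpha|+1}J!^\sigma\alpha!^s\,t^{n-1-J}.\tag{3}$$
Every symbol has a realisation [XX, Proposition 2.4].

### Results

**Theorem A.** *Let $p$ be a $G^s$ point, $s\ge1$.*

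*(a) There is a symbol with $a_0(p,p)\neq0$ such that, for every realisation $a$,*
$$S(z,w)-\int_1^\infty e^{-t\psi(z,w)}a(z,w,t)\,dt$$
*is $G^{2s-1}$ near $(p,p)$.*

*(b) Near $(p,p)$ we have $S=F_0\,\psi^{-n}+F_1\log\psi$ with $F_0,F_1\in G^{2s-1}$.*

*(c) If $p'\ne p$ is another $G^s$ point, then $S$ is $G^{2s-1}$ near $(p,p')$.*

**Theorem B.** *Let $n\ge2$ and $s>1$. There is a bounded strongly convex domain in $\mathbb C^n$ with $G^s$ boundary, and a boundary point $p$, with the following property. For surface measure and any choice of $\rho$ and $\psi$, the index $2s-1$ cannot be lowered either in (b) or in the bound (2) for the symbol in (a).*

**Theorem C.** *Let $\Omega_0\subset\mathbb C^n$ be any pseudoconvex domain. At points near which $\partial\Omega_0$ is $G^s$ and strongly pseudoconvex, Theorem A holds for the Bergman kernel, with $n+1$ in place of $n$ in the powers of $t$ and $\psi$.*

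The main new statements are (a) and (b) for $s>1$, for both kernels, together with Theorem B. For $s=1$, Theorem A contains Deleporte's theorem (see §5) and removes analyticity and strong pseudoconvexity away from $p$. Part (c) is related to known hypoellipticity theorems (see [G] for $s=1$), and I do not claim that its index is optimal.

The proof uses neither [D] nor [BS]. As in Kerzman–Stein [KS], we start from a Cauchy–Fantappiè kernel. We correct it by an exact form, an idea used semiclassically in [BBS]. For analytic data this gives a compactly supported reproducing kernel that is CR near its singularity, and a Hilbert space identity then yields $S$. The construction is uniform in the radius of analyticity and stable under small errors. We can therefore apply it to Taylor polynomials of Gevrey data.

### Quoted facts

**(Q1) Leray's formula** [HL, Chapter 1]. Put $dw=dw_1\wedge\dots\wedge dw_n$ and
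$$\omega(P)=c_n\sum_j(-1)^{j-1}P_j\bigwedge_{i\ne j}dP_i\wedge dw,$$
with the usual constant $c_n\neq0$. Let $D'$ be a bounded domain with piecewise smooth boundary, and let $z\in D'$. If $P$ is $C^1$ and $P(w)\cdot(w-z)=1$ on $\partial D'$, then $f(z)=\int_{\partial D'}f\,\omega(P)$ for $f$ holomorphic near $\overline{D'}$. Also $\omega(gP)=g^n\omega(P)$ for scalar functions $g$.

**(Q2) Baouendi–Treves approximation** [BCH, Chapter II]. On a fixed neighbourhood of $p$ in $X$, every $f\in\mathcal H$ is an $L^2$ limit of holomorphic polynomials.

**(Q3) Gevrey extension for $s>1$** [Ca; Br; XX, Proposition 2.1].

* Suppose $|\partial^\alpha u|\le BC^{|\alpha|}\alpha!^s$ on a ball of $\mathbb R^d$. Then $u$ extends to a fixed complex neighbourhood of a smaller ball, with $\bar\partial u$ flat on $\mathbb R^d$. The extension has bounds $BC'^{|\alpha|+1}\alpha!^s$, where $C'$ is independent of $u$ and $B$.
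* Suppose $|\partial^\alpha u_\beta|\le C^{|\alpha|+|\beta|+1}\alpha!^s\beta!^s$ on a closed ball, possibly a point. Then some $u\in G^s$ satisfies $\partial_y^\beta u(x,0)=u_\beta(x)$ for all $\beta$.

## 2. A compactly supported reproducing formula

Choose holomorphic coordinates $z=(z',z_n)$ in which $p=0$, the real Hessian of $\rho$ is negative definite, and $d\rho(0)$ is a positive multiple of $d\operatorname{Re}z_n$. All points below are close to $0$.

Fix a positive multiple $\nu$ of $(0,\dots,0,1)$ with $\rho(z+t\nu)\ge\rho(z)+t$ for small $t\geq 0$. Each $z\in\overline\Omega$ can be written $z=\hat z+t\nu$ with $\hat z\in X$ and $0\le t\le\rho(z)$. For $q\in X$ put
$$\ell_q(z)=\partial\rho(q)\cdot(z-q),\qquad V_q(r)=\{z\in\mathbb C^n:|z-q|<r,\ |\ell_q(z)|<r^2\}.$$
Concavity and Taylor's formula give
$$\rho(z)+|z-q|^2\le C|\ell_q(z)|\qquad(z\in\overline\Omega),\tag{4}$$
$$2\operatorname{Re}\psi(z,w)\ge\rho(z)+\rho(w)+c|z-w|^2,\tag{5}$$
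$$\psi(z,w)=\psi(q,w)+\ell_q(z)+O\big(|z-q|^2+|z-q||w-q|\big).\tag{6}$$
Both $\psi(w,q)$ and $\overline{\psi(q,w)}$ equal $\ell_q(w)+O(|w-q|^2)$. So (4) and (5) give
$$|\psi(w,q)|\asymp|\psi(q,w)|\asymp|\ell_q(w)|\qquad(w\in\overline\Omega).\tag{7}$$

Fix a smooth function $\chi_0$ equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. For small $R_0>0$ put
$$\chi(w)=\chi_0(|\ell_q(w)|/R_0),\qquad D=\{w\in\overline\Omega:|\ell_q(w)|\le3R_0\}.$$

**Lemma 1.** *Let $z\in\Omega$ with $|\ell_q(z)|<R_0$. Let $P^1$ be smooth near $X\cap D$ with $P^1(w)\cdot(w-z)=1$, and put $P^0(w)=\partial\rho(q)/(\ell_q(w)-\ell_q(z))$. Then $\omega(\chi P^1+(1-\chi)P^0)$ vanishes outside $\operatorname{supp}\chi$. For $f$ holomorphic near $D$,*
$$f(z)=\int_Xf\,\omega\big(\chi P^1+(1-\chi)P^0\big).$$

*Proof.* The vector $P^0$ is a scalar multiple of a constant vector and $n\ge2$, so $\omega(P^0)=0$. Apply (Q1) to $\Omega\cap\{|\ell_q|<R'\}$, where $R'\in(2R_0,3R_0)$ is a regular value of $|\ell_q|$ on $X$. The face $|\ell_q|=R'$ contributes nothing. ∎

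Take $q=0$, a fixed $R_0$, and $P^1(w)=-\partial\rho(w)/\ell_w(z)$. By (4) we obtain, for polynomials $f$ and $z\in\Omega$ near $0$,
$$|f(z)|\le\rho(z)^{-C}\|f\|_{L^2(X\cap D)}.$$
By (Q2), after shrinking $\Omega$, every $f\in\mathcal H$ therefore extends holomorphically to $\Omega$, and
$$|S(z,w)|\le(\rho(z)\rho(w))^{-C}.\tag{8}$$
Also by (Q2), a reproducing formula supported near $p$ that holds for polynomials holds on $\mathcal H$.

## 3. Holomorphic models

On $\mathbb C\setminus(-\infty,0]$ define
$$\Lambda_j(\tau)=(n-1-j)!\,\tau^{j-n}\quad(j<n),\qquad \Lambda_{n+i}(\tau)=\frac{(-\tau)^i}{i!}(H_i-\log\tau)\quad(i\ge0),$$
where $H_i=1+\frac12+\dots+\frac1i$ and $H_0=0$. Direct computation gives
$$\Lambda_{j+1}'=-\Lambda_j,\qquad\tau\Lambda_j=(n-1-j)\Lambda_{j+1}+\pi_j.\tag{9}$$
Here $\pi_j(\tau)=(-\tau)^{j+1-n}/(j+1-n)!$ for $j\ge n-1$, and $\pi_j=0$ otherwise. Moreover
$$|\Lambda_j(\tau)|\le C^{j+1}|\tau|^{j-n}\big(1+\big|\log|\tau|\big|\big)/j!\qquad(j\ge0).\tag{10}$$

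On $X$ write $dv=m\,d\bar w'\wedge dw$, where $d\bar w'=d\bar w_1\wedge\dots\wedge d\bar w_{n-1}$. The function $m$ is $G^s$ and nonvanishing. Extend it to be constant along $\nu$.

**Definition.** Fix $C_0$. A **model** at $q\in X$, of radius $r$ and error $\varepsilon\ge0$, is a pair $\Psi(z,\zeta)$, $M(z,\zeta)$ of holomorphic functions on $\{|z-q|<r,\ |\zeta-\bar q|<r\}$ such that:

* their derivatives of order at most $3$ are bounded by $C_0$;
* the differences $\Psi(z,\bar w)-\psi(z,w)$ and $M(w,\bar w)-m(w)$ have zero $2$-jet at $z=w=q$, and have $C^1$ norm at most $\varepsilon$.

We always take $r$ small. In this section the constants depend on $C_0$ and on the fixed data, but not on $q$, $r$, $\varepsilon$ or the model.

For $\theta\in\mathbb C^{n-1}$, solve $\Psi(w,\zeta)=0$ in the form $\zeta(w,\theta)=(\theta,\zeta_n(w,\theta))$, with $\zeta(q,\bar q')=\bar q$. On a ball of radius $cr$ about $(q,q,\bar q')$ define
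$$\Phi(z,w,\theta)=\Psi(z,\zeta(w,\theta)),\qquad\mu(w,\theta)=M(w,\zeta(w,\theta)),$$
$$Q(z,w,\theta)=\int_0^1(\partial_z\Psi)\big(w+t(z-w),\zeta(w,\theta)\big)\,dt.$$
Then $\Phi=Q\cdot(z-w)$. As forms in $(w,\theta)$,
$$\omega(-Q/\Phi)=\Delta\,\Lambda_0(\Phi)\,d\theta\wedge dw,\tag{11}$$
where $\Delta$ is a nonzero constant times $\det(Q,\partial_{\theta_1}Q,\dots,\partial_{\theta_{n-1}}Q)$. The functions $\Delta$, $\mu$ and $1/\mu$ are bounded.

**Lemma 2 (division).** *There are holomorphic functions $A_j(z,\theta)$ on the ball of radius $cr$ about $(q,\bar q')$ with the following properties.*

*(i) $|A_j|\le C^{j+1}j!\,r^{-2j}$.*

*(ii) $A_j(z,\theta)$ is a universal rational function $\mathcal P_j$ of the $(2j+2)$-jet of $(\Psi,M)$ at $(z,\zeta(z,\theta))$. Every $\mathcal P_j$ is regular, and $\mathcal P_0\neq0$, at the jets of $(\rho,m)$ on a fixed neighbourhood of $p$ in $X$.*

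*(iii) On the set where $z,w\in V_q(cr)$, $|\theta-\bar q'|<cr$ and $\Phi\notin(-\infty,0]$, there are holomorphic functions $W_i$ with $|W_i|\le(r|\Phi|)^{-C}$ and*
$$\Delta\,\Lambda_0(\Phi)=\mu\sum_{j\ge0}A_j\Lambda_j(\Phi)+\sum_{i<n}\partial_{\theta_i}W_i.$$

*Proof.* Put $y=(\partial_{\theta_1}\Phi,\dots,\partial_{\theta_{n-1}}\Phi,\Phi)$. It vanishes on $w=z$, so $\partial y/\partial w=-\partial y/\partial z$ there. For $q=0$, the determinant of this matrix at the base point is
$$\pm\rho_{z_n}(0)\det\big(\rho_{z_i\bar z_j}(0)\big)_{i,j<n}\ne0.$$
It stays away from zero for $q$ near $0$, and the second derivatives of $y$ are bounded. Hence $(z,\theta,y)$ are coordinates on a polydisc of radius $c'r$ about $(q,\bar q',0)$. In these coordinates the derivative $\partial_{\theta_i}$ at fixed $(z,w)$ is a vector field $L_i$ with bounded holomorphic coefficients.

Start from $b_0=\Delta/\mu$. Given $b_j$, set $A_j=b_j|_{y=0}$ and
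$$b_{j,i}=\frac{b_j|_{y_1=\dots=y_{i-1}=0}-b_j|_{y_1=\dots=y_i=0}}{y_i},$$
so that $b_j=A_j+\sum_{i\le n}y_ib_{j,i}$. Then put
$$b_{j+1}=\mu^{-1}\sum_{i<n}L_i(\mu b_{j,i})+(n-1-j)\,b_{j,n}.$$
By (9), with $\Lambda_j$ and $\pi_j$ evaluated at $\Phi$,
$$\mu b_j\Lambda_j-\mu b_{j+1}\Lambda_{j+1}=\mu A_j\Lambda_j-\sum_{i<n}L_i(\mu b_{j,i}\Lambda_{j+1})+\mu b_{j,n}\pi_j.\tag{12}$$

Let $|\cdot|_t$ be the supremum norm on the polydisc of radius $tc'r$, for $\frac12\le t\le1$. By the Schwarz lemma, $|b_{j,i}|_t\le Cr^{-1}|b_j|_t$. Thus division requires no shrinking of the polydisc. Cauchy's inequality then gives
$$|b_{j+1}|_{t'}\le Cr^{-2}\big((t-t')^{-1}+j\big)|b_j|_t\qquad(t'<t).$$
Using $j$ steps of size $1/(2j)$ we get $|b_j|_{1/2}\le C(Cj/r^2)^j$. This proves (i).

Each operation above acts on Taylor series at any point with $y=0$. The $l$-jets of $b_0$ and of the coefficients of $L_i$ involve the $(l+2)$-jet of $(\Psi,M)$, and each step of the recursion uses two more derivatives. The only denominators are powers of $\partial_{\zeta_n}\Psi$, $M$ and $\det\partial y/\partial w$. On $w=z$, the function $\Delta$ is a nonzero constant times this determinant. This proves (ii).

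Let $z,w\in V_q(cr)$ and $|\theta-\bar q'|<cr$. Then
$$\Phi=\ell_q(z)-\ell_q(w)+O(c^2r^2)=O(c^2r^2).$$
For small $c$, (10) allows us to sum (12) over $j$. The sum $\sum_j\mu b_{j,n}\pi_j(\Phi)$ is holomorphic and at most $r^{-C}$ on this whole product set. It is therefore the $\theta_1$-derivative of its integral from $\bar q_1$. This proves (iii). ∎

After decreasing $c$, we can likewise define
$$K(z,w)=\sum_{j\ge0}A_j(z,\bar w')\,\Lambda_j(\Psi(z,\bar w))$$
for $z,w\in V_q(cr)$ with $\Psi(z,\bar w)\notin(-\infty,0]$.

**Proposition 3 (comparison).** *There are constants $c_1,c,C$ with the following properties. Let $0<\gamma<1$, and take a model at $q$ of radius $r$ and error $\varepsilon\le c\gamma$. Put $V=V_q(c_1r)$.*

*(i) There is a function $\Theta$ on $V\times V$, holomorphic in $(z,\bar w)$ and independent of $\gamma$, with $|\Theta|\le r^{-C}$ and*
$$|S-K-\Theta|\le\varepsilon\gamma^{-C}\qquad\text{where }\rho(z),\rho(w)>\gamma.$$

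*(ii) Take a second such model at $q'$, possibly near another $G^s$ point. Suppose that the caps $X\cap\{|\ell_q|\le r^2\}$ and $X\cap\{|\ell_{q'}|\le r^2\}$ are disjoint. Then the same conclusion holds on $V\times V_{q'}(c_1r)$, with $K$ omitted.*

*Proof.* We may assume that $V^\gamma=V\cap\{\rho>\gamma\}$ is nonempty, so $\gamma\le Cr^2$.

*Step 1: geometry.* Take $R_0=c_2r^2$ in §2. By (4) we can fix $c_2<1/3$ so that $D\subset V_q(cr/2)$, with $c$ as in Lemma 2. Let
$$Z=\{w\in D:|\ell_q(w)|\ge R_0/4\}.$$
On $X$ we have $\Psi(w,\bar w)=O(\varepsilon)$, and hence $\zeta(w,\bar w')=\bar w+O(\varepsilon)$. Therefore, in $C^1(X\cap D)$,
$$\Phi(z,w,\bar w')=\Psi(z,\bar w)+O(\varepsilon),\qquad\mu(w,\bar w')=m(w)+O(\varepsilon).\tag{13}$$

For small $c_1$ we have two facts.

* If $z\in V^\gamma$ and $w\in D$, then $\operatorname{Re}\Psi(z,\bar w)\ge\gamma/4$, by (5).
* If $z\in V$ and $w\in Z$, then $|\ell_q(w)-\ell_q(z)|\ge R_0/8$, and $\Psi(z,\bar w)$ has distance $\gtrsim r^2$ from $(-\infty,0]$.

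For the second, note that $\operatorname{Re}\psi(q,w)\ge0$ and $|\psi(q,w)|\gtrsim R_0$ by (5) and (7). By (6), $\psi(z,w)-\psi(q,w)=O(c_1r^2)$. For $w\in X$, both facts also hold for $\Phi(z,w,\bar w')$, by (13).

*Step 2: an exact reproducing kernel.* Let $z\in V^\gamma$. Let $\beta$ be the contraction of $d\theta\wedge dw$ with $\sum_i W_i\partial_{\theta_i}$, so that $d\beta=(\sum_i\partial_{\theta_i}W_i)\,d\theta\wedge dw$. Pull back $\beta$ and $P^1=-Q/\Phi$ to $X$ by setting $\theta=\bar w'$. Define $h_z\in C_c^\infty(X)$ by
$$\overline{h_z}\,dv=\omega\big(\chi P^1+(1-\chi)P^0\big)-d(\chi\beta).\tag{14}$$
For holomorphic $f$ we have $df\wedge\beta=0$. So Lemma 1 and Stokes' theorem give
$$\langle f,h_z\rangle=f(z)\tag{15}$$
for $f$ holomorphic near $D$, and hence also for $f\in\mathcal H$.

The function $k_z(w)=\overline{K(z,w)}$ is holomorphic near $D$. On $X\cap\{|\ell_q|\le R_0\}$, (11) and Lemma 2(iii) give
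$$\overline{h_z}=m^{-1}\mu\sum_j A_j\Lambda_j(\Phi).$$
By (13), $h_z-k_z=O(\varepsilon\gamma^{-C})$ there. Therefore
$$h_z=\chi k_z+g_z+e_z,\qquad\|e_z\|\le\varepsilon\gamma^{-C},\tag{16}$$
where $g_z=\mathbf 1_Z(h_z-\chi k_z)$.

By Step 1, the formulas for $g_z$ and $k_z|_Z$ make sense for **all** $z\in V$, on both sides of $X$. They are antiholomorphic in $z$ and bounded by $r^{-C}$. For $z\in V^\gamma$, both $h_z$ and $k_z$ are bounded by $\gamma^{-C}$ on $X\cap D$.

*Step 3: projection.* By (1), there is a bounded operator $\mathcal T$ between $L^2$ spaces with $\mathcal T\bar\partial_bu=(1-\Pi)u$ for $u\in C_c^\infty(U)$. Put
$$u_z=\mathcal T(k_z\,\bar\partial_b\chi)+(1-\Pi)g_z.$$
Since $\bar\partial_b\chi$ is supported in $Z$, this is an antiholomorphic $L^2$-valued function of $z\in V$, with $\|u_z\|\le r^{-C}$. For $z\in V^\gamma$ we have $(1-\Pi)h_z=u_z+(1-\Pi)e_z$.

By (15), $\Pi h_z$ represents evaluation at $z$ on $\mathcal H$. Hence, for $z,w\in V^\gamma$,
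$$S(z,w)=\langle\Pi h_w,\Pi h_z\rangle=\langle h_w,h_z\rangle-\langle u_w,u_z\rangle+O(\varepsilon\gamma^{-C}).$$
The same identity holds for two models. In case (ii) the first term on the right vanishes, so we take $\Theta=-\langle u_w,u_z\rangle$.

In case (i), apply (15) at the point $w$ to $f=k_z$. This gives $\langle h_w,k_z\rangle=\overline{k_z(w)}=K(z,w)$. On $X\cap D\setminus Z$ we have $h_z-k_z=e_z$. So (i) holds with
$$\Theta(z,w)=\int_{X\cap Z}(\chi k_w+g_w)\,\overline{\big((\chi-1)k_z+g_z\big)}\,dv-\langle u_w,u_z\rangle.\qquad∎$$

## 4. Laplace integrals

Given $k\ge1$ and small $R>0$, say that $u$ **satisfies $(*)$ at $x$** if
$$|\partial^\alpha u(x)|\le k!\,(C/R)^{k+C}\qquad(|\alpha|=k),\tag{$*$}$$
with $C$ independent of $k$, $R$ and $x$.

Write $u^\sharp$ for the Taylor polynomial of $u$ of degree $k$ at $x$, regarded as a holomorphic function on $\mathbb C^{4n}$. Replacing the functions in a product or composition by these polynomials does not change its derivatives of order $k$ at $x$.

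Let $a$ realise a symbol $(a_j)$, and let $J=k+n+1$. For $\operatorname{Re}\tau>0$ put
$$\Gamma(x,\tau)=\int_1^\infty e^{-t\tau}a(x,t)\,dt,\qquad\Gamma_J=\Gamma-\sum_{j<J}a_j\Lambda_j(\tau),\qquad I(x)=\Gamma(x,\psi(x)).$$

**Lemma 4.** *Let $0<R\le ck^{1-\sigma}$ and $|\alpha|+l\le k$. For $|\tau|\ge R$,*
$$|\partial_x^\alpha\partial_\tau^l\Gamma|\le C^kR^{-C}\,\alpha!\,l!\,R^{-|\alpha|-l}.\tag{17}$$
*The same bound holds for $\Gamma_J$ when $|\tau|\le R$. Consequently $I$ satisfies $(*)$ where $|\psi|\ge R$, and $I-\sum_{j<J}a_j\Lambda_j(\psi)$ satisfies $(*)$ where $|\psi|\le R$.*

*Proof.* Put $T=k/R\ge k^\sigma/c$. For small $c$,
$$C^jj!^\sigma T^{-j}\le2^{-j}\quad(j\le J),\qquad\alpha!^s\le\alpha!\,R^{-|\alpha|},\qquad T^l\le e^kl!\,R^{-l}.$$
Let $E_j(\tau)=\int_T^\infty e^{-t\tau}t^{n-1-j}dt$, and split
$$\Gamma=\int_1^Te^{-t\tau}a\,dt+\int_T^\infty e^{-t\tau}\Big(a-\sum_{j<J}a_jt^{n-1-j}\Big)dt+\sum_{j<J}a_jE_j.$$
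By (3), the derivatives of both integrals are at most $C^k\alpha!^sT^{n+l}$. This is within (17).

Let $|\tau|\ge R$. Rotate the contour in $E_j^{(l)}$ to $t=T+u\bar\tau/|\tau|$, $u\ge0$, on which $|t|\ge T$. Then
$$|E_j^{(l)}(\tau)|\le T^{-j}\int_0^\infty e^{-uR}(T+u)^{n-1+l}du\le T^{-j}e^k(n-1+l)!\,R^{-n-l}.$$
Summing over $j$ gives (17).

For $|\tau|\le R$, use the series of the exponential integral:
$$E_j(\tau)-\Lambda_j(\tau)=-T^{n-j}\sum_{i\ge0}c_{ij}\frac{(-T\tau)^i}{i!}.$$
Here $c_{ij}=1/(i+n-j)$, except that for $i=j-n$ it is $\log T$ plus Euler's constant. This entire function is at most $T^{n-j}(1+\log T)e^{2k}$ on $|\tau|\le2R$. Cauchy's inequality gives (17) for $\Gamma_J$.

Finally, $\psi^\sharp$ maps the complex ball of radius $c'R$ about $x$ into the disc of radius $R/2$ about $\psi(x)$. Substitute it into the Taylor polynomial of degree $k$ of $\Gamma$ or $\Gamma_J$, and apply Cauchy's inequality. ∎

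## 5. Proof of Theorem A for $s=1$

The holomorphic polarisations of $\rho$ and $m$ form a model at $p$ with a fixed radius and $\varepsilon=0$. Proposition 3(ii) gives (c). Proposition 3(i) gives $S=K+\Theta$, and by Lemma 2(i) this has the form (b).

For (a), take $a_j(z,w)=A_j(z,\bar w')$ and fix a small $R$. For $|\tau|\le R$, the tail $\sum_{j\ge J}a_j\Lambda_j(\tau)$ obeys (17). Indeed $\partial_\tau^l\Lambda_j=\pm\Lambda_{j-l}$ with $j-l>n$, so we can use (10) and $j!\le2^jl!(j-l)!$. Near $(p,p)$ we have $|\psi|\le R$. By Lemma 4, $I-K$ satisfies $(*)$ for every $k$ with this fixed $R$. Hence it is analytic up to the boundary. ∎

Suppose now that $X$ is a compact analytic strongly pseudoconvex boundary. The analytic germs $F_0,F_1$ are unique, by monodromy around $\psi=0$, so they patch together along the diagonal. Modulo an analytic function,
$$S=\int_0^\infty e^{-t\psi}\Big(F_0\frac{t^{n-1}}{(n-1)!}-F_1\frac{1-e^{-t}}t\Big)dt$$
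near the diagonal. Together with (c), this is Deleporte's theorem.

## 6. Proof of Theorem A for $s>1$

### 6.1. The symbol

For $N\ge2$, let $\Psi_{q,N}$ and $M_{q,N}$ be the polarised Taylor polynomials of degree $N$ of $\rho$ and $m$ at $q$. Then $\Psi_{q,N}(z,\bar w)$ is the Taylor polynomial of $\psi$ at $(q,q)$. Put
$$r_N=c_0N^{1-s}.$$
For $3\le l\le N$, the Taylor coefficients of degree $l$ are at most $C^lN^{(s-1)(l-3)}$. So for small $c_0$ these polynomials form a model of radius $r_N$, with $C_0$ independent of $q$ and $N$. Lemma 2 gives functions $A_j^{q,N}$ with
$$|A_j^{q,N}|\le B_j:=C^{j+1}j!\,r_N^{-2j}\tag{18}$$
on a ball of radius $cr_N$. By Lemma 2(ii), they do not change when the radius of the model is decreased.

The manifold $\Sigma=\{(z,\bar z'):z\in X\}\subset\mathbb C^{2n-1}$ is $G^s$ and maximally totally real near $0$. Define $\mathfrak a_j$ on $\Sigma$ by applying $\mathcal P_j$ to the jet of $(\rho,m)$ at $z$. For $z\in X$, the model satisfies $\zeta(z,\bar z')=\bar z+O(|z-q|^{N+1})$. Lemma 2(ii) then shows that $\mathfrak a_j$ and $A_j^{q,N}|_\Sigma$ have the same $(N-2j-2)$-jet at $(q,\bar q')$.

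Let $\iota$ be a $G^s$ parametrisation of $\Sigma$. To estimate a derivative of order $l$ of $\mathfrak a_j\circ\iota$ at the point corresponding to $q$, take $N=l+2j+2$. Replace $\mathfrak a_j$ by $A_j^{q,N}$, and $\iota$ by its Taylor polynomial of degree $l$. That polynomial maps a complex ball of radius $c'r_N$ into the ball in (18). Cauchy's inequality gives, for $|\beta|=l$,
$$|\partial^\beta(\mathfrak a_j\circ\iota)|\le C^{j+l+1}j!\,l!\,N^{(s-1)(2j+l)}\le C'^{\,j+l+1}j!^{2s-1}l!^s.$$

Extend $\iota$ and each $\mathfrak a_j\circ\iota$ almost holomorphically by (Q3). The extension of $\iota$ is a local $G^s$ diffeomorphism. We thus obtain almost holomorphic extensions $\tilde{\mathfrak a}_j$ of $\mathfrak a_j$ to a fixed neighbourhood of $0$, with bounds of the same form. Set
$$a_j(z,w)=\tilde{\mathfrak a}_j(z,\bar w').$$
This is a symbol, and $a_0(p,p)\ne0$. A holomorphic jet is determined by its restriction to $\Sigma$. Therefore
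$$a_j(z,w)-A_j^{q,N}(z,\bar w')\ \text{ has zero $(N-2j-2)$-jet at }(q,q).\tag{19}$$
Fix any realisation $a$, and define $I$ as in §4.

### 6.2. Estimates slightly inside the domain

Let $\delta>0$ be small. For $k\ge k_0(\delta)$ put
$$N=5k,\qquad r=\delta r_N,\qquad R=R_k=c_3r^2,\qquad\gamma=\delta R/2,\qquad\varepsilon=(\delta/2)^k.$$
The small constant $c_3$ is fixed below. In this subsection **all constants are independent of $\delta$ and $k$**, and only the threshold $k_0$ depends on $\delta$. Note that $R_k$ is a small multiple of $k^{1-\sigma}$, so Lemma 4 applies.

**Lemma 5.** *On a fixed neighbourhood of $(p,p)$, the function $S-I$ satisfies $(*)$ wherever $\rho(z),\rho(w)\ge\delta R$. The same holds for $S$ near $(p,p')$.*

*Proof.* We first estimate the error of the Taylor model. Suppose $v$ vanishes to order $2k$ at $(q,q)$. Suppose also that $|\partial^\alpha v|\le B\alpha!(C/r_N)^{2k}$ for $|\alpha|=2k$ on the ball of radius $2r$ about that point. On this ball, Taylor's formula gives
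$$|\partial^\alpha v|\le B\,\alpha!\,(C'\delta)^{2k}r^{-|\alpha|}\qquad(|\alpha|\le k).\tag{20}$$
Write $\Psi=\Psi_{q,N}(z,\bar w)$ and $A_j=A_j^{q,N}(z,\bar w')$. Estimate (20) applies to $\psi-\Psi$ and to $m-M_{q,N}$, with $B=C$. By (2), (18) and (19), it also applies to $a_j-A_j$ for $j<J=k+n+1$, with $B=B_j$ (enlarging the constant in $B_j$).

For small $\delta$ and large $k$, the Taylor model of radius $r$ therefore has error at most $\varepsilon$. Since $\gamma$ decreases only polynomially in $k$, we have $\varepsilon\le c\gamma$.

Let $x=(z,w)$ with $\rho(z),\rho(w)\ge\delta R$. Let $\mathbb B\subset\mathbb C^{4n}$ be the ball of radius $c\delta R$ about $x$. Call a function *negligible* if it is holomorphic on $\mathbb B$ and bounded there by $\varepsilon\gamma^{-C}$. A negligible function satisfies $(*)$ at $x$, because its derivatives of order $k$ are at most
$$k!\Big(\frac C{\delta R}\Big)^k\Big(\frac\delta2\Big)^k\gamma^{-C}\le k!\,(C/R)^k\qquad(k\ge k_0).$$

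**Case 1: $|\psi(x)|\le R$.** Take $q=\hat w$. By (5) and (7),
$$|w-q|+|z-q|^2+|\ell_q(z)|\le CR.$$
Fix $c_3$ so small that the balls of radius $R$ about $z$ and $w$ lie in $V_q(c_1r)$. Using Proposition 3(i), write
$$\begin{aligned}S-I={}&\Theta-\Big(I-\sum_{j<J}a_j\Lambda_j(\psi)\Big)+(S-K-\Theta)\\&+\sum_{j\ge J}A_j\Lambda_j(\Psi)+\sum_{j<J}\big(A_j\Lambda_j(\Psi)-a_j\Lambda_j(\psi)\big).\end{aligned}$$
The first term satisfies $(*)$ by Cauchy's inequality, and the second by Lemma 4. The third is negligible by Proposition 3.

On $\mathbb B$, the functions $\Psi$, $\Psi^\sharp$ and $\psi^\sharp$ take values in the convex set $\{\operatorname{Re}\tau\ge\gamma,\ |\tau|\le2R\}$. On that set, (9) and (10) give
$$B_j\big(|\Lambda_j|+|\Lambda_j'|\big)\le(C\delta^2)^j\gamma^{-C}.\tag{21}$$
So the fourth term is negligible.

In the fifth term, replace $A_j,a_j,\Psi,\psi$ by their $\sharp$-polynomials. By (18) and (20), on $\mathbb B$ we have
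$$|\psi^\sharp-\Psi^\sharp|\le\varepsilon,\qquad|a_j^\sharp-A_j^\sharp|\le\varepsilon B_j,\qquad|A_j^\sharp|\le CB_j.$$
By (21), the resulting sum is negligible.

**Case 2: $|\psi(x)|\ge R$.** Lemma 4 handles $I$, so it remains to treat $S$. We use a small constant $\lambda$, fixed below, and take $\delta<\lambda$.

If $\rho(z),\rho(w)\ge\lambda R$, then $(*)$ follows from (8) and Cauchy's inequality. Otherwise, by symmetry, assume $\rho(z)\le\lambda R$, and put $q=\hat z$. For small $\lambda$ we have $|\psi(q,w)|\ge R/2$. So (7) gives
$$|\ell_q(w)|\ge c_4R.\tag{22}$$
From now on we use only (22) in place of $|\psi(x)|\ge R$.

Suppose first that $\rho(w)\le\lambda R$. Put $q'=\hat w$, and restrict the Taylor models at $q$ and $q'$ to the radius $r'=\kappa\sqrt R$. If their caps share a point $y$, then
$$\ell_q(q')=\ell_q(y)-\ell_{q'}(y)+\big(\partial\rho(q')-\partial\rho(q)\big)\cdot(y-q')=O(r'^2)$$
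by (4). This gives $|\ell_q(w)|\le C(\kappa^2+\lambda)R$.

Fix $\kappa$ small and then $\lambda\ll\kappa^2$. By (22) the caps are then disjoint. The balls of radius $\lambda R$ about $z$ and $w$ lie in $V_q(c_1r')$ and $V_{q'}(c_1r')$ respectively. By Proposition 3(ii), $S$ is the sum of $\Theta$ and a negligible function. So $S$ satisfies $(*)$.

Now suppose that $\rho(w)>\lambda R$. By (4), the set
$$\{y:\ell_q(y)=\ell_q(w),\ \rho(y)\ge\lambda R\}$$
is a compact subset of a complex hyperplane, and it stays close to $p$. On its relative boundary we have $\rho(y)=\lambda R$, and (22) holds with $y$ in place of $w$. So $(*)$ holds at those points $(z,y)$. Each derivative of $S(z,y)$ is antiholomorphic in $y$. Since $n\ge2$, the maximum principle gives $(*)$ at $(z,w)$.

Near $(p,p')$, argue as in Case 2. The caps are automatically disjoint, and in the last step we use the hyperplanes $\ell_{p'}=\text{const}$. ∎

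### 6.3. Passing to the boundary: proof of (a) and (c)

Let $u$ be either function in Lemma 5. Fix an interior point $(z,w)$ and a multi-index $\alpha$ with $|\alpha|=l\ge k_0$. Put
$$g(t)=(\partial^\alpha u)(z+t\nu,w+t\nu),\qquad t_i=\delta R_{l+i}.$$
By Lemma 5 there is an integer $C_*$, independent of $\delta$, such that
$$|g^{(i)}(t)|\le M_i:=(l+i)!\,(C_*/R_{l+i})^{l+i+C_*}\qquad(t_i\le t\le t_0).$$
For large $i$ this bound holds on all of $[0,t_0]$, because $(z,w)$ is interior and $R_k\to0$. Enlarging $k_0$, we may assume $t_{i-1}\le2t_i$.

Let $p_i(t)=\sum_{h\le i}g^{(h)}(t)(-t)^h/h!$. Then $p_{i-1}'(t)=g^{(i)}(t)(-t)^{i-1}/(i-1)!$, and hence
$$|p_i(t_i)-p_{i-1}(t_{i-1})|\le M_i\,t_{i-1}^i/i!\le M_i(2t_i)^i/i!.$$
For large $i$, Taylor's theorem gives $|p_i(t_i)-g(0)|\le M_{i+1}(2t_{i+1})^{i+1}/(i+1)!$. Therefore
$$|g(0)|\le\sum_{i\ge0}\frac{M_i(2t_i)^i}{i!}\le2^l\,l!\sum_{i\ge0}(4C_*\delta)^i\big(C_\delta(l+i)^{\sigma-1}\big)^{l+C_*}.$$
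Use $(l+i)^{l+C_*}\le(l+C_*)!\,e^{l+i}$, and now fix $\delta$ so small that $4C_*\delta e^{\sigma-1}\le\frac12$. We obtain
$$|\partial^\alpha u(z,w)|\le C^{l+1}l!^{\sigma},$$
uniformly in $(z,w)$. The finitely many derivatives of order less than $k_0$ are bounded by integrating along $(\nu,\nu)$. This proves (a) and (c).

### 6.4. Proof of (b)

By (2) and (Q3), there is a $G^\sigma$ function $L(x,\tau)$, with $\tau\in\mathbb C$, whose Taylor series at $\tau=0$ is
$$-\sum_{i\ge0}a_{n+i}(x)(-\tau)^i/i!.$$
We claim that
$$Y=\Gamma-\sum_{j<n}a_j\Lambda_j(\tau)-L\log\tau$$
is uniformly $G^\sigma$ for $\operatorname{Re}\tau>0$ and $|\tau|<\frac12$.

Fix $k$ and put $R=ck^{1-\sigma}$. In the variables $(x,\tau)$, condition $(*)$ now means a bound $C^{k+1}k!^\sigma$. For $|\tau|\ge R$, each of the three terms of $Y$ has this bound, by Lemma 4 and Leibniz's rule.

For $|\tau|\le R$, let $L_k$ be the Taylor polynomial of $L$ of degree $k$ in $\tau$. Then
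$$Y=\Gamma_J+\sum_{i\le k}H_i\,a_{n+i}\frac{(-\tau)^i}{i!}-(L-L_k)\log\tau.$$
Lemma 4 handles $\Gamma_J$. By (2) and $|\tau|\le R$, the middle sum and $L_k$ have derivatives of orders $k$ and $k+1$ bounded by $C^{k+1}k!^\sigma$.

The function $L-L_k$ vanishes to order $k+1$ on $\tau=0$. So its derivatives of order $i\le k$ are at most
$$C^{k+1}k!^\sigma\,|\tau|^{k+1-i}/(k+1-i)!.$$
The derivatives of $\log\tau$ of order $k-i$ are at most $C(k-i)!\,|\tau|^{i-k-1}$. Leibniz's rule now proves the claim.

Thus (b) holds with
$$F_1=L(x,\psi),\qquad F_0=\sum_{j<n}(n-1-j)!\,a_j\psi^j+\psi^n\big(Y(x,\psi)+S-I\big).\qquad∎$$

## 7. Proof of Theorem B

Let $\kappa_j=\pm j!^{2s-2}$ for $j\ge1$, with signs to be chosen. By (Q3) and averaging over $U(n-1)$, there is a real radial function $g\in G^s(\mathbb C^{n-1})$ with Taylor series $\sum_{j\ge1}\kappa_j|z'|^{2j+2}$. Since $g=O(|z'|^4)$, multiplying by a radial $G^s$ cutoff with small support makes its $C^2$ norm as small as we wish. Then
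$$\{|z'|^2+e^{g(z')}|z_n|^2<1\}$$
is a strongly convex Reinhardt domain with $G^s$ boundary. Let $p=(0,1)$ and $z(t)=(0,e^{-t/2})$. The monomials form an orthogonal basis of $\mathcal H$, so
$$S(z(t),z(t))=\sum_{k\ge0}e^{-kt}\,\|z_n^k\|^{-2}.$$

Put $\varphi=g-\log(1-|z'|^2)$. Then
$$\|z_n^k\|^2=2\pi\int_{|z'|<1}e^{-k\varphi}\;e^{-\varphi/2}\Big(1+\tfrac14e^{-\varphi}|\nabla\varphi|^2\Big)^{1/2}dV(z').$$
Laplace's method gives
$$\|z_n^k\|^2\sim2\pi^nk^{1-n}\Big(1+\sum_{j\ge1}\beta_jk^{-j}\Big).$$
The number $\kappa_j$ enters the factor multiplying $e^{-k\varphi}$ only in degree at least $2j+2$. Through that factor it affects only the $\beta_i$ with $i>j$. Its first contribution through the exponent is $-k\kappa_j|z'|^{2j+2}$. Hence
$$\beta_j=-\frac{(j+n-1)!}{(n-2)!}\,\kappa_j+\text{a polynomial in }\kappa_1,\dots,\kappa_{j-1}.$$
It follows that $\|z_n^k\|^{-2}\sim\sum_j\xi_jk^{n-1-j}$, where
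$$2\pi^n\xi_j=\frac{(j+n-1)!}{(n-2)!}\,\kappa_j+\text{a polynomial in }\kappa_1,\dots,\kappa_{j-1}.$$
Choose the signs inductively so that the two terms on the right never have opposite signs. Then $|\xi_j|\ge j!^{\sigma}/(2\pi^n)$.

The function $\sum_{k\ge1}k^{n-1-j}e^{-kt}-\Lambda_j(t)$ is smooth up to $t=0$. This is clear for $j=n-1$, and the other cases follow by differentiation and integration. So the coefficient of $t^i\log t$ in the asymptotic expansion of $S(z(t),z(t))$ has modulus
$$|\xi_{n+i}|/i!\ \ge\ c\,i!^{\sigma-1}.\tag{23}$$

Let $s\le\sigma'<\sigma$; it suffices to exclude these values. For any admissible $\rho$ we have $\rho(z(t))=t\,e(t)$, with $e\in G^s$ and $e(0)>0$.

If (b) held with index $\sigma'$, the coefficients in (23) would be the Taylor coefficients of $F_1(z(t),z(t))$. They would then be $O(C^ii!^{\sigma'-1})$, which contradicts (23).

If (a) held with $j!^{\sigma'}$ in (2), even with only a smooth remainder, they would be the coefficients of the formal series
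$$-\sum_{h\ge0}a_{n+h}(z(t),z(t))\,\frac{(-t\,e(t))^h}{h!}.$$
These are at most $C^{i+1}\sum_{h\le i}h!^{\sigma'-1}(i-h)!^{s-1}\le C'^{\,i+1}i!^{\sigma'-1}$. This again contradicts (23). ∎

## 8. Proof of Theorem C

Now let $\Pi$ be the Bergman projection of $\Omega_0$. The estimate $\|u-\Pi u\|\le C\|\bar\partial u\|$ holds for $u$ smooth up to the boundary and supported near $p$. For bounded domains this follows from [Hö], and for unbounded ones it is proved in [HHL, §2.4]. It replaces (1). The mean value inequality gives (8), and approximation by the translates $f(\cdot+t\nu)$ replaces (Q2).

Run §3 with $m=M=1$, and write the right side of (14) as $\phi_z\,d\bar w'\wedge dw$. Put $\chi_1=\chi_0(2|\ell_q|/R_0)$ and $K=K(z,\cdot)$. On $X$,
$$\phi_z=\chi K+(1-\chi_1)(\phi_z-\chi K)+\chi_1(\phi_z-K).$$
The first term is already defined on $\overline\Omega$. Extend the other two by the rule $f\mapsto f(\hat w)\,\chi_0(\rho(w)/(cR_0))$, with $c$ small.

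The second term is then supported in $Z$. It is holomorphic in $z\in V$, and its $C^1$ norm is at most $r^{-C}$. By (13), the third term has $C^1$ norm at most $\varepsilon\gamma^{-C}$. Stokes' theorem gives, with a constant $c_n'\ne0$,
$$f(z)=c_n'\int_\Omega f\,\partial_{\bar w_n}\phi_z\,dV.$$

Thus (15) and (16) hold in $L^2(\Omega_0)$, with $\overline{h_z}=c_n'\partial_{\bar w_n}\phi_z$ and $\overline{k_z}=c_n'\partial_{\bar w_n}K$. As before, $g_z$ is supported in $Z$, antiholomorphic in $z\in V$ and bounded by $r^{-C}$. Step 3 of Proposition 3 uses nothing else. So that proposition holds for the Bergman kernel, with caps taken in $\overline\Omega$ and with $K$ replaced by
$$c_n'\partial_{\bar w_n}K=-c_n'\sum_{j\ge0}A_j\,(\partial_{\zeta_n}\Psi)\,\Lambda_{j-1}(\Psi).$$

The sequence $(\Lambda_{j-1})_{j\ge0}$ is exactly the sequence $(\Lambda_j)_{j\ge0}$ with $n+1$ in place of $n$. The symbol $-c_n'a_j\partial_{\bar w_n}\psi$ and the model coefficients $-c_n'A_j\partial_{\zeta_n}\Psi$ still satisfy (2), (18) and (19). Sections 4–6 therefore apply unchanged. ∎
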